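# A direct proof of the resolvent theorem for elliptic operators on noncommutative tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Ponge proved that the resolvent of a parameter-elliptic pseudodifferential operator on a noncommutative torus is a classical pseudodifferential operator with parameter. We give a short proof that needs no pseudodifferential calculus, with or without parameter. We write down the exact symbol of the resolvent and read off its expansion from a linear equation that it satisfies. We also recover their theorem on complex powers.

## 1. Introduction

Let $P$ be a classical elliptic operator of order $w>0$ on a noncommutative torus, and suppose that the spectra of its principal symbol miss some ray. The main theorem of Lee and Ponge [LP1, §6] states that $(P-\lambda)^{-1}$ belongs to their class $\Psi^{-w,-1}(\mathcal A_\theta;\Lambda(P))$, and that its symbol has the expansion given by Seeley's recursion [Se].

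**Known proofs.** The proof in [LP1] builds a parametric calculus on top of the ordinary calculus of [HLP]. It requires a Borel lemma and a composition theorem with parameter. It also requires a characterization of smoothing families, which rests on a description of the topology of $\mathcal L(\mathcal A_\theta',\mathcal A_\theta)$. Left and right parametrices are then constructed to infinite order and compared with the resolvent.

This is the simplest earlier proof that I know, and the 2026 sequel [LP2] builds on it. The weakly parametric calculus of Lee and Lesch [LL] gives finer information in $\lambda$ for integer orders, but is more involved. The related results of [Se, BSS, RW, MXZ] in other settings also use parametrix constructions.

**What is new.** The theorem is Lee and Ponge's. The contribution here is a proof that starts from the resolvent itself. Define $r(k,\lambda)$, for $k\in\mathbb Z^n$, by
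$$(P-\lambda)^{-1}U^k=r(k,\lambda)U^k .$$
There are four steps.

1. A Neumann series gives $\|(P-\lambda)^{-1}\|\le C/|\lambda|$.
2. Conjugation by the torus action turns this into the same bound for every seminorm of $r$.
3. For each $k$, the element $r(k,\lambda)$ solves a linear equation in the algebra. Taylor's formula and an induction give its full expansion.
4. A fixed interpolation formula extends $r$ from $\mathbb Z^n$ to $\mathbb R^n$.

The only approximate inverse used is the inverse of the principal symbol, in Step 1. The proof uses no oscillatory integrals, asymptotic summation, smoothing operators or elliptic regularity theorem, and no result of [LP1]. It also produces one explicit symbol on the whole resolvent set.

The individual devices are classical. Step 1 is the usual minimal growth estimate of Agmon and Seeley. Step 2 adapts Cordes's smooth orbit argument; see [CM] for the ordinary torus. Expanding an operator on rapidly oscillating exponentials goes back at least to Hörmander [Hö]. The interpolation in Step 4 is of the kind used in [RT], and on noncommutative tori in [LNP, HLP, LP1].

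## 2. Statement

### The algebra

Put $\langle x\rangle=1+|x|$. The smooth noncommutative torus $\mathcal A=\mathcal A_\theta$ consists of the series $u=\sum_{k\in\mathbb Z^n}\hat u_kU^k$ with rapidly decreasing coefficients. The $U^k$ are unitaries, $U^0=1$, and $U^lU^k$ is a unimodular multiple of $U^{k+l}$. The topology is given by the submultiplicative norms
$$|u|_s=\sum_k\langle k\rangle^s|\hat u_k|,\qquad s\ge0.$$
The derivations $\delta_1,\dots,\delta_n$ act by $\delta^\alpha U^k=k^\alpha U^k$. The Sobolev space $H^s$ has norm $(\sum_k\langle k\rangle^{2s}|\hat u_k|^2)^{1/2}$.

We use one standard fact about $\mathcal A$ [HLP]. An element of $\mathcal A$ that is invertible in the $C^*$-completion is invertible in $\mathcal A$, and the invertible elements form an open set on which inversion is continuous. Inverses of smooth or holomorphic functions are therefore smooth or holomorphic, with the usual formula for their derivatives.

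For an $\mathcal A$-valued function $f$ and a positive function $g$, we write
$$f=O(g)\quad\text{if}\quad |f|_s\le C_s\,g\ \text{ for every } s .$$
Equivalently, $|\hat f_l|\le C_N\langle l\rangle^{-N}g$ for every $N$. Such bounds can be multiplied, and they are preserved by $\delta^\alpha$.

### Operators

The class $S^m$ consists of the smooth maps $a:\mathbb R^n\to\mathcal A$ with $\partial^\beta a=O(\langle\xi\rangle^{m-|\beta|})$ for all $\beta$. Here and below $\partial^\beta$ means $\partial_\xi^\beta$. A smooth map $a$ is *classical of order* $\mu\in\mathbb C$ if
$$\partial^\beta\Big(a-\sum_{j<J}a_{\mu-j}\Big)=O(|\xi|^{\operatorname{Re}\mu-J-|\beta|})\qquad(|\xi|\ge1)$$
for all $J,\beta$, where $a_{\mu-j}$ is smooth and homogeneous of degree $\mu-j$ on $\mathbb R^n\setminus0$.

The operator with symbol $a$ is
$$\operatorname{Op}(a)u=\sum_k\hat u_k\,a(k)U^k .$$
By Fourier inversion this agrees with the usual oscillatory integral definition [HLP, Part I]. It involves only the values of $a$ on $\mathbb Z^n$, so we also use it for maps $a:\mathbb Z^n\to\mathcal A$ with $a(k)=O(\langle k\rangle^m)$.

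### Hypotheses

Let $P=\operatorname{Op}(\rho)$, where $\rho\sim\sum\rho_{w-j}$ is classical of order $w>0$. Write $p=\rho_w$. We assume that $p(\xi)$ is invertible for $\xi\ne0$, and that
$$\Theta=\{\lambda\ne0:\ p(\xi)-\lambda\text{ is invertible for all }\xi\neq0\}$$
is nonempty. This is an open cone, since its complement in $\mathbb C\setminus0$ is the cone over the compact set $\bigcup_{|\xi|=1}\operatorname{Sp}p(\xi)\subset\mathbb C\setminus 0$. **The letter $\Gamma$ always denotes a closed cone contained in $\Theta\cup\{0\}$.**

The spectrum $\operatorname{Sp}P$ is the set of $\lambda$ for which $P-\lambda:H^w\to H^0$ is not bijective. Off this set we write $R(\lambda)=(P-\lambda)^{-1}$. A closed set $F\subset\mathbb C$ is *admissible* if it misses $\operatorname{Sp}P$ and lies in the union of a bounded set and some $\Gamma$.

Put $M=M(\xi,\lambda)=|\xi|^w+|\lambda|$, and consider the open set
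$$\Omega=\{(\xi,\lambda):\ \xi\ne0,\ p(\xi)-\lambda\text{ is invertible}\}.$$
Let $c=\min_{|\xi|=1}\|p(\xi)^{-1}\|^{-1}$, in the $C^*$-norm. By a Neumann series, $\Omega$ contains
$$\Omega_c=\{(\xi,\lambda):\ \xi\neq0,\text{ and }\lambda\in\Theta\text{ or }|\lambda|<c|\xi|^w\}.$$

For $\xi\neq0$ define operators on $\mathcal A$ by
$$L_j(\xi)u=\sum_{h+|\alpha|=j}\frac1{\alpha!}\,\partial^\alpha\rho_{w-h}(\xi)\,\delta^\alpha u .$$
Thus $L_0$ is left multiplication by $p$. Seeley's recursion is
$$\sigma_0=(p-\lambda)^{-1},\qquad \sigma_j=-\sigma_0\sum_{h=1}^jL_h\sigma_{j-h}\quad(j\ge1).\tag{1}$$
The $\sigma_j$ are smooth on $\Omega$ and holomorphic in $\lambda$. They are denoted by $\sigma_{-w-j}$ in [LP1].

**Theorem.**

**(a)** *The spectrum of $P$ is discrete and consists of eigenvalues of finite multiplicity. Each $\Gamma$ contains only finitely many of them.*

**(b)** *We have $\sigma_j(t\xi,t^w\lambda)=t^{-w-j}\sigma_j(\xi,\lambda)$ for $t>0$, and $\partial^\beta\sigma_j=O(|\xi|^{-j-|\beta|}M^{-1})$ on $(\mathbb R^n\setminus0)\times\Gamma$.*

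**(c)** *There is a smooth map $\sigma:\mathbb R^n\times(\mathbb C\setminus\operatorname{Sp}P)\to\mathcal A$, holomorphic in $\lambda$, such that $R(\lambda)=\operatorname{Op}(\sigma(\cdot,\lambda))$ on $\mathcal A$. For every admissible $F$ and all $J,\beta$,*
$$\partial^\beta\sigma=O(\langle\lambda\rangle^{-1})\quad\text{on }\mathbb R^n\times F,\tag{2}$$
$$\partial^\beta\Big(\sigma-\sum_{j<J}\sigma_j\Big)=O(|\xi|^{-J}\langle\lambda\rangle^{-1})\quad\text{on }\{|\xi|\ge t\}\times F.\tag{3}$$
*In (3), $t$ is any positive number with $\{|\xi|\ge t\}\times F\subset\Omega$. All large $t$ have this property.*

### Comparison with the formulation of Lee and Ponge

A *pseudo-cone* is a connected set that agrees with a cone outside a disc. Let $\check\Theta$ be $\Theta$ with the rays through eigenvalues removed. By (a), it is a nonempty open cone. Let $D$ be an open disc about $0$ containing no nonzero eigenvalue; [LP1] takes the largest one. Then $\Lambda(P)=\check\Theta\cup(D\setminus\operatorname{Sp}P)$.

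The main theorem of [LP1] says that $R(\lambda)\in\Psi^{-w,-1}(\mathcal A_\theta;\Lambda(P))$, with symbol $\sigma\sim\sum\sigma_j$. This means that the following hold for every closed pseudo-cone $\Lambda'\subset\Lambda(P)$.

- The symbol $\sigma$ is smooth and holomorphic in $\lambda$. Its $\xi$-derivatives are $O(\langle\lambda\rangle^{-1})$ on $\Lambda'$, locally uniformly in $\xi$.
- The $\sigma_j$ are smooth, holomorphic in $\lambda$ and homogeneous on $\Omega_c$. Their $\xi$-derivatives are $O(\langle\lambda\rangle^{-1})$ on every $\Gamma$, locally uniformly in $\xi\neq0$.
- Given $N$ and $\beta$, the left side of (3) is $O(|\xi|^{-N}\langle\lambda\rangle^{-1})$ for large $J$, on each set $\{|\xi|\ge t\}\times\Lambda'$ contained in $\Omega_c$.

(The last condition must be read with $\Lambda'$ closed, because $\sigma_0$ can blow up at the boundary of $\Omega_c$.) Every such $\Lambda'$ is admissible. The Theorem therefore contains the full statement of [LP1].

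## 3. Preliminary estimates

We use Peetre's inequality $\langle\xi+\eta\rangle^m\le\langle\xi\rangle^m\langle\eta\rangle^{|m|}$ freely. With Taylor's formula it gives
$$a(\xi+\eta)-\sum_{|\alpha|<N}\frac{\eta^\alpha}{\alpha!}\partial^\alpha a(\xi)=O\big(\langle\xi\rangle^{m-N}\langle\eta\rangle^{N+|m-N|}\big),\tag{4}$$
uniformly for $a$ in a bounded subset of $S^m$.

**Boundedness.** Suppose $a(k)=O(\langle k\rangle^m)$, and let $\hat a_l(\delta)$ be the diagonal operator $U^k\mapsto\hat a_l(k)U^k$. Then
$$\operatorname{Op}(a)=\sum_lU^l\,\hat a_l(\delta).\tag{5}$$
For $s\ge0$, the $l$-th term has norm at most $\langle l\rangle^s\sup_k\langle k\rangle^{-m}|\hat a_l(k)|$ as a map $H^{s+m}\to H^s$. This decreases rapidly in $l$. Hence $\operatorname{Op}(a):H^{s+m}\to H^s$ is bounded, with norm at most $C\sup_k\langle k\rangle^{-m}|a(k)|_{s+n+1}$.

**Shifting the frequency.** Since $U^lU^k$ is a multiple of $U^{k+l}$,
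$$\operatorname{Op}(a)(uU^k)=\Big(\sum_l\hat u_l\,a(k+l)U^l\Big)U^k\qquad(u\in\mathcal A).\tag{6}$$
In particular, $P(uU^k)=(P_ku)U^k$, where $P_ku=\sum_l\hat u_l\,\rho(k+l)U^l$. For $k\ne0$ put
$$T_J(k)=P_k-\sum_{j<J}L_j(k).$$

**Lemma 1.** *If $u=O(g)$, then $L_j(k)u=O(|k|^{w-j}g)$ and $T_J(k)u=O(|k|^{w-J}g)$ for $k\neq0$.*

*Proof.* The first bound follows from homogeneity. For the second, expand $\rho(k+l)$ by (4) and use $\sum_l\hat u_l\,l^\alpha U^l=\delta^\alpha u$. The rapid decrease of $\hat u_l$ absorbs the powers of $\langle l\rangle$, so
$$P_ku=\sum_{|\alpha|<J}\frac1{\alpha!}\partial^\alpha\rho(k)\,\delta^\alpha u+O(|k|^{w-J}g).$$
Now insert $\partial^\alpha\rho(k)=\sum_{h<J-|\alpha|}\partial^\alpha\rho_{w-h}(k)+O(|k|^{w-J})$. ∎

**The terms $\sigma_j$.** Extend $p$ continuously by $p(0)=0$, so that $\sigma_0(0,\lambda)=-1/\lambda$. Put
$$Z_\Gamma=\{(\xi,\lambda)\ne(0,0):\ \lambda\in\Gamma\ \text{ or }\ |\lambda|\le\tfrac c2|\xi|^w\}.$$

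**Lemma 2.** *On $Z_\Gamma$ we have $\sigma_0=O(M^{-1})$ and, for $\xi\ne0$, $\partial^\beta\sigma_j=O(|\xi|^{-j-|\beta|}M^{-1})$. Part (b) of the Theorem holds.*

*Proof.* The function $\sigma_0$ is continuous on the compact set $Z_\Gamma\cap\{M=1\}$, so the first bound follows by homogeneity.

For a derivation $d$ among the $\delta_h$ and $\partial_{\xi_h}$, we have $d\sigma_0=-\sigma_0(dp)\sigma_0$. By (1) and induction, $\partial^\beta\sigma_j$ is therefore a finite sum of products
$$\sigma_0\,b_1\sigma_0\cdots b_m\sigma_0,\tag{7}$$
where $b_h=b_h(\xi)$ is smooth and homogeneous of degree $w-\nu_h$, and $\sum\nu_h=j+|\beta|$. This gives the homogeneity of $\sigma_j$. It also gives the second bound, since $b_h\sigma_0=O(|\xi|^{-\nu_h})$. ∎

## 4. Proof of the Theorem

### Step 1. The operator norm of the resolvent

We prove (a), and that on every admissible set
$$\|R(\lambda)\|_{H^0\to H^w}\le C,\qquad\|R(\lambda)\|_{H^0\to H^0}\le C\langle\lambda\rangle^{-1}.\tag{8}$$

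Let $\lambda\in\Gamma$ with $|\lambda|\ge1$. Then $M=M(k,\lambda)$ is comparable to $\langle k\rangle^w+|\lambda|$. Put $q(k)=\sigma_0(k,\lambda)$ and $Q=\operatorname{Op}(q)$. By Lemma 2 and (5), $Q$ satisfies both bounds in (8).

By (6), we have $(P-\lambda)Q=1+\operatorname{Op}(e)$ and $Q(P-\lambda)=1+\operatorname{Op}(e')$, where
$$\begin{aligned}
e(k)&=(\rho-p)(k)\,q(k)+\sum_{l\ne0}\hat q_l(k)\big(\rho(k+l)-\rho(k)\big)U^l,\\
e'(k)&=q(k)\,(\rho-p)(k)+\sum_{l\ne0}\hat\rho_l(k)\big(q(k+l)-q(k)\big)U^l .
\end{aligned}$$
We have $(\rho-p)(k)=O(\langle k\rangle^{w-1})$. Together with (4), this shows that $\rho(k+l)-\rho(k)$ and $p(k+l)-p(k)$ are $O(\langle k\rangle^{w-1}\langle l\rangle^{w+2})$. Also $q(k+l)=O(\langle k\rangle^{-w}\langle l\rangle^w)$, so
$$q(k+l)-q(k)=q(k+l)\big(p(k)-p(k+l)\big)q(k)=O\big(\langle k\rangle^{-1}M^{-1}\langle l\rangle^{2w+2}\big).$$
The numbers $M\hat q_l(k)$ and $\langle k\rangle^{-w}\hat\rho_l(k)$ decrease rapidly in $l$, uniformly in $k$ and $\lambda$. Hence
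$$e,\ e'=O\Big(\frac{\langle k\rangle^{w-1}}{\langle k\rangle^w+|\lambda|}\Big).$$

This fraction tends to $0$ as $|\lambda|\to\infty$, uniformly in $k$. By (5), for large $\lambda\in\Gamma$ the operators $\operatorname{Op}(e)$ on $H^0$ and $\operatorname{Op}(e')$ on $H^w$ have norm at most $1/2$. Then $P-\lambda:H^w\to H^0$ is surjective and injective, and $R(\lambda)=Q(1+\operatorname{Op}(e))^{-1}$ satisfies (8). The remaining part of an admissible set lies in a compact subset of the resolvent set, where (8) holds by continuity.

Since $\Theta\neq\emptyset$, some $R(\lambda)$ exists. It is compact on $H^0$, because the inclusion $H^w\subset H^0$ is compact. So $\operatorname{Sp}P$ is discrete and consists of eigenvalues of finite multiplicity. We have just seen that $\Gamma\cap\operatorname{Sp}P$ is bounded, which completes (a).

### Step 2. The exact symbol on the lattice

For fixed $k$, the elements $U^lU^k$ form an orthonormal basis of $H^0$. Thus
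$$R(\lambda)U^k=r(k,\lambda)U^k,\qquad\text{where}\quad\hat r_l(k,\lambda)=\big(R(\lambda)U^k\,\big|\,U^lU^k\big).$$
We claim that $r$ takes values in $\mathcal A$ and that, for admissible $F$,
$$r=O(\langle\lambda\rangle^{-1})\quad\text{on }\mathbb Z^n\times F.\tag{9}$$

For $x\in\mathbb R^n$, let $V_xU^k=e^{ix\cdot k}U^k$. This operator is unitary on every $H^s$. By (5),
$$P^x:=V_xPV_{-x}=\sum_le^{ix\cdot l}\,U^l\hat\rho_l(\delta)$$
is a norm-smooth function of $x$ with values in $\mathcal L(H^w,H^0)$. Hence $R^x:=(P^x-\lambda)^{-1}=V_xR(\lambda)V_{-x}$ is smooth in $x$. Each derivative $\partial_x^\alpha R^x|_{x=0}$ is a fixed linear combination of products
$$R(\lambda)\,B_1R(\lambda)\cdots B_mR(\lambda),$$
where the $B_h\in\mathcal L(H^w,H^0)$ are derivatives of $P^x$ at $0$.

By (8), the factors $B_hR(\lambda)$ are bounded on $H^0$ uniformly for $\lambda\in F$. Each product therefore has norm at most $C\langle\lambda\rangle^{-1}$ on $H^0$. On the other hand,
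$$(R^xU^k\,|\,U^lU^k)=e^{ix\cdot l}\,\hat r_l(k,\lambda).$$
Differentiating at $x=0$ gives $|l^\alpha\hat r_l(k,\lambda)|\le C_\alpha\langle\lambda\rangle^{-1}$, which is (9).

It follows that $R(\lambda)=\operatorname{Op}(r(\cdot,\lambda))$, since both sides are bounded on $H^0$ and agree on the $U^k$. Moreover, $r(k,\cdot)$ is holomorphic with values in $\mathcal A$. Indeed, its Fourier coefficients are holomorphic, and by (9) its Fourier series converges in $\mathcal A$ locally uniformly in $\lambda$.

### Step 3. The expansion on the lattice

Fix an admissible $F$, with its cone $\Gamma$. Since $F\setminus\Gamma$ is bounded, there is $t_0\ge1$ with $\{|\xi|\ge t_0\}\times F\subset Z_\Gamma$. For $|k|\ge t_0$ and $\lambda\in F$, put $d_J=r-\sum_{j<J}\sigma_j$. We claim that
$$d_J=O(|k|^{-J}\langle\lambda\rangle^{-1}).\tag{10}$$

For $J=0$ this is (9), so let $J\ge1$. The identity $(P-\lambda)(rU^k)=U^k$ says that $(P_k-\lambda)r=1$, that is,
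$$(p-\lambda)r=1-\sum_{h=1}^{J-1}L_hr-T_Jr .$$
Summing the recursion (1) over $j<J$ gives
$$(p-\lambda)\sum_{j<J}\sigma_j=1-\sum_{h=1}^{J-1}L_h\sum_{j<J-h}\sigma_j .$$
Subtract, and multiply on the left by $\sigma_0$:
$$d_J=-\sigma_0\Big(\sum_{h=1}^{J-1}L_h\,d_{J-h}+T_Jr\Big).\tag{11}$$
By Lemma 1, (9) and induction on $J$, the bracket is $O(|k|^{w-J}\langle\lambda\rangle^{-1})$. By Lemma 2, $\sigma_0=O(|k|^{-w})$. This proves (10).

### Step 4. Interpolation

Choose $\psi\in C_c^\infty((-2\pi,2\pi)^n)$ with $\sum_{m\in\mathbb Z^n}\psi(x+2\pi m)=1$. For $b:\mathbb Z^n\to\mathcal A$ of polynomial growth, set
$$Ib(\xi)=\sum_k\phi(\xi-k)\,b(k),\qquad\text{where}\quad\phi(\xi)=(2\pi)^{-n}\int e^{ix\cdot\xi}\psi(x)\,dx .$$
The function $\phi$ is Schwartz, so $Ib$ is smooth.

The numbers $\phi(\xi-k)$ are the Fourier coefficients of the $2\pi$-periodization of $e^{ix\cdot\xi}\psi(x)$. For $\xi=0$ this periodization is $1$. Hence $\phi(0)=1$, $\phi$ vanishes on $\mathbb Z^n\setminus0$, and $Ib=b$ on $\mathbb Z^n$.

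For general $\xi$, the periodization equals $e^{ix\cdot\xi}$ near $x=0$. So $\sum_k\phi(\xi-k)e^{ix\cdot k}=e^{ix\cdot\xi}$ there. Differentiating at $x=0$ gives $\sum_k\phi(\xi-k)k^\alpha=\xi^\alpha$. Thus $I$ reproduces polynomials.

**Lemma 3.** *If $a\in S^m$ and $b(k)-a(k)=O(\langle k\rangle^\mu)$ on $\mathbb Z^n$, then $\partial^\beta(Ib-a)=O(\langle\xi\rangle^\mu)$ for all $\beta$. The conclusion is uniform in any parameter in which the hypotheses are uniform.*

*Proof.* Take $N>|\beta|$ with $m-N\le\mu$. Fix $\xi$, and let $\tau$ be the Taylor polynomial of $a$ at $\xi$ of degree less than $N$. Since $I\tau=\tau$ and $\partial^\beta\tau(\xi)=\partial^\beta a(\xi)$,
$$\partial^\beta(Ib-a)(\xi)=\sum_k(\partial^\beta\phi)(\xi-k)\,\big(b(k)-\tau(k)\big).$$
By the hypothesis and (4), $b(k)-\tau(k)=O(\langle\xi\rangle^\mu\langle\xi-k\rangle^C)$ for some $C$. The rapid decrease of $\partial^\beta\phi$ gives the result. ∎

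Now define
$$\boxed{\ \sigma(\xi,\lambda)=\sum_{k\in\mathbb Z^n}\phi(\xi-k)\,\big[(P-\lambda)^{-1}U^k\big](U^k)^{-1}\ }$$
so that $\sigma=Ir$. By (9), the series and its $\xi$-derivatives converge locally uniformly on $\mathbb R^n\times(\mathbb C\setminus\operatorname{Sp}P)$. Hence $\sigma$ is smooth and holomorphic in $\lambda$. It equals $r$ on the lattice, so $\operatorname{Op}(\sigma(\cdot,\lambda))=R(\lambda)$.

Let $F$ and $t_0$ be as in Step 3. Choose a smooth function $\chi(\xi)$ that vanishes for $|\xi|\le t_0$ and equals $1$ for $|\xi|\ge2t_0$. Put $a_J=\chi\sum_{j<J}\sigma_j$.

By Lemma 2, the symbols $\langle\lambda\rangle a_J$, for $\lambda\in F$, form a bounded subset of $S^0$. We also have $\langle\lambda\rangle(r-a_J)=O(\langle k\rangle^{-J})$ on $\mathbb Z^n\times F$. This is (10) when $|k|\ge 2t_0$, and it follows from (9) for the finitely many other $k$. Lemma 3 now gives
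$$\partial^\beta(\sigma-a_J)=O(\langle\xi\rangle^{-J}\langle\lambda\rangle^{-1})\quad\text{on }\mathbb R^n\times F .$$
For $J=0$ this is (2), and for $|\xi|\ge2t_0$ it is (3).

On the remaining range $t\le|\xi|\le2t_0$, every term on the left of (3) is $O(\langle\lambda\rangle^{-1})$. For $\partial^\beta\sigma$ this is (2). For $\partial^\beta\sigma_j$ it follows from Lemma 2 when $\lambda$ is large, and from continuity on a compact subset of $\Omega$ otherwise. This proves (c), and the Theorem. ∎

## 5. Complex powers

The same lemmas give the principal application in [LP1, §7], again without a composition theorem.

**Corollary.** *Suppose that $p(\xi)$ is selfadjoint with positive spectrum for $\xi\ne0$, and that $P$ is formally selfadjoint with nonnegative spectrum. For $z\in\mathbb C$, define $P^z$ by the spectral theorem, with $P^z=0$ on $\ker P$. Then $P^z$ is a classical pseudodifferential operator of order $wz$. Its homogeneous components are*
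$$\pi_{z,j}(\xi)=\frac1{2\pi i}\oint\lambda^z\sigma_j(\xi,\lambda)\,d\lambda ,$$
*where the contour lies in $\mathbb C\setminus(-\infty,0]$ and runs clockwise around $\operatorname{Sp}p(\xi)$. In particular, its principal symbol is $p(\xi)^z$.*

*Proof.* Here $\Theta=\mathbb C\setminus[0,\infty)$. The operator $P$ is selfadjoint, being symmetric with $P\pm i$ bijective. Each $\pi_{z,j}$ is smooth on $\mathbb R^n\setminus0$, and by (b) it is homogeneous of degree $wz-j$.

We first show that $P^zU^k=b_z(k)U^k$, with $b_z(k)\in\mathcal A$ and
$$b_z(k)-\sum_{j<J}\pi_{z,j}(k)=O(|k|^{w\operatorname{Re}z-J})\qquad(k\neq0,\ J\ge0).\tag{12}$$

Let $\operatorname{Re}z<0$, and take $\varepsilon>0$ smaller than every positive eigenvalue of $P$. The upward line $F=\varepsilon+i\mathbb R$ is admissible. Cauchy's formula, applied on each eigenvector, gives $P^z=\frac1{2\pi i}\int_F\lambda^zR(\lambda)\,d\lambda$. Therefore
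$$b_z(k)=\frac1{2\pi i}\int_F\lambda^z\,r(k,\lambda)\,d\lambda ,$$
and this integral converges in $\mathcal A$ by (9).

For large $k$, the spectrum of $p(k)$ lies to the right of $F$. For fixed $k$, (7) shows that $\sigma_j(k,\lambda)=O(|\lambda|^{-1})$ as $|\lambda|\to\infty$. So the contour defining $\pi_{z,j}(k)$ can be replaced by $F$. Integrating (10) shows that the left side of (12) is $O(|k|^{-J})$ for every $J$. Applying this with a larger $J$, and using the homogeneity of the extra terms, gives (12).

Next suppose that the claim holds for some $z$. Then $P^zU^k\in\mathcal A$, so $U^k$ is in the domain of $P^{z+1}$, and $b_{z+1}(k)=P_kb_z(k)$. By Lemma 1, $b_{z+1}$ has an expansion of the form (12) whose $j$-th term is $\sum_{h=0}^jL_h\pi_{z,j-h}$. By (1), the sum $\sum_{h=0}^jL_h\sigma_{j-h}$ equals $\lambda\sigma_j$ for $j\ge1$, and $\lambda\sigma_0+1$ for $j=0$. Since $\oint\lambda^zd\lambda=0$, the $j$-th term is $\pi_{z+1,j}$. Hence (12) holds for all $z$.

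Finally, let $\chi$ be smooth, zero near $0$ and equal to $1$ for $|\xi|\ge1$. Apply Lemma 3 to $b_z$ and $a=\chi\sum_{j<J+|\beta|}\pi_{z,j}$. It shows that $Ib_z$ is classical of order $wz$, with components $\pi_{z,j}$. The closed operator $P^z$ agrees with $\operatorname{Op}(Ib_z)$ on every $U^k$, and hence on $\mathcal A$. ∎

## References

[BSS] O. Bilyj, E. Schrohe, J. Seiler, *$H_\infty$-calculus for hypoelliptic pseudodifferential operators*, arXiv:0901.3160.

[CM] R. A. H. M. Cabral, S. T. Melo, *Operators with analytic orbit for the torus action*, arXiv:1610.06439.

[HLP] H. Ha, G. Lee, R. Ponge, *Pseudodifferential calculus on noncommutative tori. I. Oscillating integrals; II. Main properties*, arXiv:1803.03575 and arXiv:1803.03580.

[Hö] L. Hörmander, *Pseudo-differential operators*, Comm. Pure Appl. Math. 18 (1965), 501–517.

[LL] G. Lee, M. Lesch, *Weakly parametric pseudodifferential calculus for twisted $C^*$-dynamical systems*, J. Noncommut. Geom. (2025), arXiv:2307.00435.

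[LNP] C. Lévy, C. Neira Jiménez, S. Paycha, *The canonical trace and the noncommutative residue on the noncommutative torus*, Trans. Amer. Math. Soc. 368 (2016), 1051–1095.

[LP1] G. Lee, R. Ponge, *Functional calculus for elliptic operators on noncommutative tori, I*, arXiv:1911.05500.

[LP2] G. Lee, R. Ponge, *Functional calculus on noncommutative tori, II. Complex powers, logarithms, and sectorial projections*, arXiv:2607.17516.

[MXZ] E. McDonald, X. Xiong, X. Zhang, *Weyl's laws and Connes' trace theorem for operator-valued pseudo-differential operators*, arXiv:2605.19239.

[RT] M. Ruzhansky, V. Turunen, *Pseudo-Differential Operators and Symmetries*, Birkhäuser, 2010.

[RW] M. Ruzhansky, J. Wirth, *Global functional calculus for operators on compact Lie groups*, arXiv:1307.1464.

[Se] R. T. Seeley, *Complex powers of an elliptic operator*, Proc. Sympos. Pure Math. 10 (1967), 288–307.
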